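\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}
\theoremheaderfont{\normalfont\bfseries}
\theoremstyle{change}
\theorembodyfont{\normalfont\itshape}
\newtheorem{lemma}{Lemma.}[section]
\newtheorem{prop}[lemma]{Proposition.}
\newtheorem{thm}[lemma]{Theorem.}
\theorembodyfont{\normalfont}
\newtheorem{example}[lemma]{Example.}
\newtheorem{remark}[lemma]{Remark.}
\newtheorem{numbered}[lemma]{$\!\!$}
\newenvironment{para}[1]{\begin{numbered}\textbf{#1}}{\end{numbered}}
\newenvironment{proof}{\par\noindent\emph{Proof. }}{\hfill$\Box$\par\medskip}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\overline{M}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\virt}{^{\mathrm{virt}}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\brac}[1]{\langle\,#1\,\rangle}

\title{Tangency quantum cohomology via a kappa class}
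\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given that Kock's tangency quantum product is associative and
defines a formal Frobenius manifold, for every smooth projective variety. The
tangency potential is identified with the integral of the exponential of a
single kappa class, and the deformed metric is then read off from the
adjunction formula at a node. No diagonal classes occur, and boundary divisors
with a twig of degree zero need no separate treatment.
\end{abstract}

\section*{Introduction}

The quantum product of a smooth complex projective variety $X$ records
incidence conditions on rational curves. To record tangency conditions as well,
Kock~\cite{Kock} replaced the Gromov-Witten potential by a potential
$\Gamma(\x,\y)$, whose second argument $\y\in H^*(X)$ is coupled to modified
psi classes. He also replaced the Poincar\'e metric by
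$\gamma(a,b)=\int_X\exp(-2\y)\,ab$. His main theorem asserts the associativity
of the resulting \emph{tangency quantum product}
$$
T_i*T_j \;=\; T_iT_j+\sum_{e,f}\Gamma_{ije}\,\gamma^{ef}\,T_f .
$$
For $X=\PP^2$ this had been shown by Ernstr\"om and Kennedy~\cite{EK},
extending an equation of Di~Francesco and Itzykson~\cite{DI}.

The proof in \cite{Kock} takes place on stacks with arbitrarily many marks.
When a modified psi class is restricted to the boundary, it picks up a
diagonal class. These corrections are expanded binomially, moved to the node by
the rules of Graber-Kock-Pandharipande~\cite{GKP}, and summed up again to give
$\gamma^{ef}$. Divisors with a twig of degree zero require another argument,
and the degree-zero part of the potential is supplied afterwards. The later
basis-free treatment of Colley and Kennedy~\cite{CK} uses the same restriction
formula, expansion, and division into cases.

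\bigskip

In this note the spare marks are integrated out \emph{before} anything is
restricted to the boundary. All they leave behind is $\exp(\kappa)$, where
$$
\kappa\;=\;\pi_*\big(\mu^*\x+c_1(\omega_\pi)\,\mu^*\y\big)
$$
is formed from the universal curve $\pi$ and the universal map $\mu$. This
class makes sense in every degree. On a constant map it equals $-2\y$, because
$\omega_{\PP^1}$ has degree $-2$; this gives the metric. On a curve with two
twigs it is the sum of the classes of the twigs plus $2\y$, because the
dualising sheaf allows a pole on each branch of the node; this gives the
inverse metric. Associativity then follows from the argument of
Kontsevich-Manin~\cite{KM}, applied with just four marks. No result of
\cite{Kock}, \cite{GKP} or \cite{CK} is used. The inputs are the axioms for the
virtual class (\ref{axioms}) and standard facts on families of nodal curves
(\ref{fibre} and \ref{dualising}).

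The ingredients have a history. Tangency conditions on plane curves were
expressed through push-downs from the universal curve by Diaz and
Harris~\cite{DH}; see also Vakil~\cite{Vakil}. Alexeev and Guy~\cite{AG} relate
both modified psi classes and kappa numbers to marks of weight zero. That
twisting the virtual class may twist the metric is familiar from
Coates-Givental~\cite{CG}. Closest to this note is the work of Kabanov and
Kimura~\cite{KK}. They extended the kappa classes of
Arbarello-Cornalba~\cite{AC} to stable maps, proved them additive on the
boundary, and exponentiated them to obtain cohomological field theories
(cf.~Remark~\ref{KKremark}). What is added here is the observation that Kock's
product, with its metric and its degree-zero part, arises from such an
exponential (Proposition~\ref{expo}), and the proof that results from it.

\section{The tangency potential and its product}

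\begin{para}{Set-up.}
Fix a smooth complex projective variety $X$ and a homogeneous basis
$T_0,\ldots,T_r$ of $H^*(X,\Q)$; odd classes are allowed. Cup products are
written by juxtaposition. Put $g_{ij}=\int_XT_iT_j$, with inverse matrix
$(g^{ij})$. Let $\Lambda$ be the Novikov ring of formal series in the symbols
$q^\beta$, where $\beta$ is an effective curve class or zero. Take variables
$x_i,y_i$ of the same parity as $T_i$, so that
$$
\x=\sum x_iT_i \qquad\text{and}\qquad \y=\sum y_iT_i
$$
are even. From now on cohomology has coefficients in the supercommutative ring
$R=\Lambda[[x_0,\ldots,x_r,y_0,\ldots,y_r]]$, multilinearity is subject to the
usual sign rule, and $H=R\otimes H^*(X,\Q)$.
\end{para}

\begin{para}{Stable maps.}\label{axioms}
For $\beta\neq0$ or $n\geq3$, write $M_n(\beta)$, or just $M_n$, for the stack
$\M_{0,n}(X,\beta)$, and $\nu_1,\ldots,\nu_n$ for its evaluation morphisms.
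Integrals over $M_n$ are taken against the virtual class, which is invariant
under permutation of the marks. We use the following properties
(\cite{BM}, 4.6 and 7.1; the axioms are verified for general $X$ in
\cite{Behrend}).
\begin{itemize}
\item[(V1)] $M_3(0)=X$, with its ordinary fundamental class and with universal
curve $X\times\PP^1$.

\item[(V2)] The morphism $\pi:M_{n+1}\to M_n$ forgetting the last mark is the
universal curve, $\nu_{n+1}$ is the universal map, and
$[M_{n+1}]\virt=\pi^*[M_n]\virt$.

\item[(V3)] Let $\st:M_4(\beta)\to\M_{0,4}\simeq\PP^1$ be the stabilisation,
and $\Delta$ the diagonal embedding of $X$. Let
$\rho:M_3(\beta')\times_XM_3(\beta'')\to M_4(\beta'+\beta'')$ glue the third
mark of the first curve to the first mark of the second. Then
$$
\st^*[\pt]\cap[M_4(\beta)]\virt=\sum_{\beta'+\beta''=\beta}
\rho_*\Delta^!\big([M_3(\beta')]\virt\times[M_3(\beta'')]\virt\big),
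$$
where $\beta'$ and $\beta''$ may be zero.
\end{itemize}
By the K\"unneth formula for the diagonal, the effect of $\Delta^!$ on an
integral over $M_3(\beta')\times M_3(\beta'')$ is to insert
$\sum g^{ef}\,T_e\otimes T_f$ at the two glued marks.
\end{para}

\begin{para}{The potential (cf.~\cite{Kock}).}
For $\beta\neq0$, let $\hat\pi_s:M_n\to M_1$ retain only the $s$th mark. The
\emph{modified psi class} $\overline\psi_s$ is the pull-back along $\hat\pi_s$
of the cotangent line class $\psi_1$ of $M_1$. Put
$$
w_s=\nu_s^*\x+\overline\psi_s\,\nu_s^*\y
=\hat\pi_s^*\big(\nu_1^*\x+\psi_1\,\nu_1^*\y\big).
$$
This class is even, and it is compatible with forgetting marks other than the
$s$th. The \emph{tangency quantum potential} is
$$
\Gamma=\sum_{\beta\neq0}q^\beta\sum_{n\geq0}\frac1{n!}
\int_{M_n(\beta)}w_1\cdots w_n .
$$
Subscripts on a potential stand for derivatives in the $x$-variables. Thus
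\begin{equation}\label{third}
\Gamma_{ijk}=\sum_{\beta\neq0}q^\beta\sum_{n\geq0}\frac1{n!}
\int_{M_{3+n}(\beta)}\nu_1^*T_i\;\nu_2^*T_j\;\nu_3^*T_k\;w_4\cdots w_{3+n}.
\end{equation}
\end{para}

\begin{para}{The product (cf.~\cite{Kock}).}
For $a,b\in H$ put $\gamma(a,b)=\int_X\exp(-2\y)\,ab$, and write
$\gamma_{ij}=\gamma(T_i,T_j)$ and $\gamma_{ijk}=\gamma(T_iT_j,T_k)$. The matrix
$(\gamma_{ij})$ reduces to $(g_{ij})$ at $\y=0$, so it has an inverse
$(\gamma^{ij})$. The \emph{tangency quantum product} is the $R$-bilinear
product on $H$ with
$T_i*T_j=T_iT_j+\sum_{e,f}\Gamma_{ije}\,\gamma^{ef}\,T_f$. In terms of
$$
\Phi=\int_X\exp(-2\y)\,\frac{\x^3}{3!}\;+\;\Gamma ,
$$
it is characterised by
\begin{equation}\label{product}
\gamma(T_i*T_j,T_k)=\gamma_{ijk}+\Gamma_{ijk}=\Phi_{ijk}.
\end{equation}
Equivalently, $T_i*T_j=\sum_{e,f}\Phi_{ije}\,\gamma^{ef}\,T_f$. It is even and
supercommutative.
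\end{para}

\section{The kappa class}

In this section a \emph{family} is a flat proper family $\pi:C\to B$ of nodal
curves, possibly disconnected, over a proper Deligne-Mumford stack. Sections
are assumed to avoid the nodes. A $B$-morphism of families
$\eps:C\to\bar C$ is said to have \emph{degree one} if
$\eps_*[C_b]=[\bar C_b]$ for every point $b$ of $B$.

\begin{para}{Integration along the fibres.}\label{fibre}
A family has a trace map $R^2\pi_*\Q\to\Q$, given on each stalk by evaluation
on $[C_b]$. Composed with the truncation $R\pi_*\Q\to R^2\pi_*\Q[-2]$, it
induces the usual push-down $\pi_*:H^k(C)\to H^{k-2}(B)$. We recall its
properties (\cite{Deligne}; see \cite{KK}, \S1, for an account covering
stacks).
\begin{itemize}
\item[(I1)] It commutes with base change and satisfies the projection formula,
and $\int_{\pi^*Z}\alpha=\int_Z\pi_*\alpha$ for every cycle class $Z$ on $B$.
\item[(I2)] For a section $\sigma$ we have
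$\pi_*\big(c_1(\mathcal O(\sigma))\,\alpha\big)=\sigma^*\alpha$.
\item[(I3)] If $\eps:C\to\bar C$ has degree one, then
$\pi_*\eps^*=\bar\pi_*$.
\end{itemize}
For (I3), note that the two sides are induced by two maps of sheaves
$R^2\bar\pi_*\Q\to\Q$, which by hypothesis agree on every stalk.
\end{para}

\begin{para}{Dualising sheaves (cf.~Knudsen~\cite{Knudsen}, \S1).}
\label{dualising}
Two morphisms of degree one will occur. They act as follows on the relative
dualising sheaf.
\begin{itemize}
\item[(D1)] \emph{Contraction.} If $\eps:C\to\bar C$ stabilises a family of
$(n+1)$-pointed stable maps after the last mark is forgotten, then
$$
\eps^*\big(\omega_{\bar\pi}(\bar\sigma_1+\cdots+\bar\sigma_n)\big)
\simeq\omega_\pi(\sigma_1+\cdots+\sigma_n).
$$
\item[(D2)] \emph{Gluing.} If $\eps:C\to\bar C$ identifies two disjoint
sections $\sigma'$ and $\sigma''$ to a node, then
$\eps^*\omega_{\bar\pi}\simeq\omega_\pi(\sigma'+\sigma'')$.
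\end{itemize}
(Knudsen states (D1) for stable curves. The isomorphism is canonical, so it can
be constructed \'etale locally on $B$. There one stabilises the curves by
adding sections on the components where the map is non-constant.)
\end{para}

\begin{para}{Definition.}
For a family $\pi:C\to B$ with a morphism $\mu:C\to X$, set
$$
\kappa=\pi_*\big(\mu^*\x+c_1(\omega_\pi)\,\mu^*\y\big)\ \in H^*(B).
$$
This class is even and linear in the variables $x_i,y_i$, so $\exp(\kappa)$ is
defined. Its formation commutes with base change. The universal family gives a
class $\kappa$ on every $M_n(\beta)$, including those with $\beta=0$. The marks
do not enter the definition, so $\kappa$ is invariant under permuting them.
\end{para}

\begin{lemma}\label{kappa}
\textsc{Restriction formulae.}
\begin{itemize}
\item[\rm(i)] On $M_3(0)=X$ we have $\kappa=-2\y$.
\item[\rm(ii)] The class $\kappa$ on $M_{n+1}$ is the pull-back of the class
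$\kappa$ on $M_n$.
\item[\rm(iii)] On $M_3(\beta')\times_XM_3(\beta'')$ we have
$$
\rho^*\kappa=\kappa'+\kappa''+2\,\nu^*\y,
$$
where $\kappa'$ and $\kappa''$ come from the two factors and $\nu$ is
evaluation at the node.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), both $\pi$ and $\mu$ are the projection $X\times\PP^1\to X$, and we
have $\pi_*1=0$ and $\pi_*c_1(\omega_\pi)=-2$.

For any sections $\sigma_1,\ldots,\sigma_m$ of a family, (I2) gives
$$
\pi_*\Big(\mu^*\x+c_1\big(\omega_\pi(\sigma_1+\cdots+\sigma_m)\big)\,
\mu^*\y\Big)=\kappa+\sum_{s=1}^m(\mu\circ\sigma_s)^*\y .
$$
By (I3), the left hand side takes the same value for the two families in (D1),
each taken with the sections shown there. The same goes for (D2).

Apply (D1) over $M_{n+1}$, where $C$ is the universal curve and $\bar C$ is
pulled back from $M_n$. The sum $\sum_{s\leq n}\nu_s^*\y$ appears for both
families and cancels, which gives (ii). Apply (D2) over the fibred product,
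where $\bar C$ is pulled back along $\rho$ and $C$ is the disjoint union of the
two twigs. Then $\bar C$ contributes $\rho^*\kappa$, and $C$ contributes
$\kappa'+\kappa''+2\nu^*\y$. This is (iii).
\end{proof}

For $a,b,c\in H$ define
$$
\brac{a,b,c}=\sum_{\beta}q^\beta\int_{M_3(\beta)}
\exp(\kappa)\;\nu_1^*a\;\nu_2^*b\;\nu_3^*c ,
$$
where the sum includes $\beta=0$.

\begin{prop}\label{expo}
\textsc{Exponential formula.} We have
$$
\Gamma=\sum_{\beta\neq0}q^\beta\int_{M_0(\beta)}\exp(\kappa)
\qquad\text{and}\qquad
\gamma(a*b,c)=\brac{a,b,c}.
$$
\end{prop}

\begin{proof}
Let $\beta\neq0$. We first show that $\pi:M_{n+1}\to M_n$ satisfies
\begin{equation}\label{push}
\pi_*w_{n+1}=\kappa .
\end{equation}
For $n=0$ this is the definition of $\kappa$, since $\psi_1=c_1(\omega_\pi)$ on
$M_1$. (To see this equality, take $n=0$ in (D1) and restrict to the section
$\sigma_1$, which $\eps$ maps to the diagonal of $M_1\times_{M_0}M_1$.) For
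general $n$, the class $w_{n+1}$ is the pull-back of $w_1\in H^*(M_1)$ along
$$
(\pi,\hat\pi_{n+1}):M_{n+1}\longrightarrow M_n\times_{M_0}M_1 .
$$
This morphism stabilises the universal curve over $M_n$ after all $n$ marks are
forgotten, so it has degree one. By (I3) and base change, $\pi_*w_{n+1}$ is the
pull-back of $\kappa$ from $M_0$, and (\ref{push}) follows from
Lemma~\ref{kappa}(ii).

Now let $\alpha$ be any class on $M_m$, and push down from $M_{m+n}$ to $M_m$,
forgetting the last mark each time. At each step all factors except the last
$w_s$ are pull-backs, including the factors $\kappa$ already produced. So (V2),
(I1) and (\ref{push}) give
$$
\int_{M_{m+n}}\alpha\;w_{m+1}\cdots w_{m+n}=\int_{M_m}\alpha\;\kappa^n .
$$
Multiply by $q^\beta/n!$ and sum. With $m=0$ and $\alpha=1$ we get the first
formula. With $m=3$, comparison with (\ref{third}) shows that the terms of
$\brac{T_i,T_j,T_k}$ with $\beta\neq0$ add up to $\Gamma_{ijk}$. The term with
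$\beta=0$ is $\gamma_{ijk}$, by Lemma~\ref{kappa}(i). The second formula now
follows from (\ref{product}) and trilinearity.
\end{proof}

\begin{remark}\label{KKremark}
In the notation of Kabanov-Kimura~\cite{KK}, the class
$\kappa+\sum_s\nu_s^*\y$ is $\kappa_{-1}(\x)+\kappa_0(\y)$, and
Lemma~\ref{kappa}(iii) is equivalent to a case of their Lemma~3.3.
Proposition~\ref{expo} thus shows that multiplication by $\exp(-\y)$ carries
Kock's metric to the Poincar\'e metric, and his product to the product of one
of their field theories. We do not need their theorem, since the direct
argument below takes only a few lines.
\end{remark}

\section{Associativity and WDVV equations}

\begin{thm}\label{main}
For all $a,b,c\in H$ we have $(a*b)*c=a*(b*c)$. Moreover,
\begin{equation}\label{wdvv}
\sum_{e,f}\Phi_{ije}\,\gamma^{ef}\,\Phi_{fk\ell}
=\pm\sum_{e,f}\Phi_{jke}\,\gamma^{ef}\,\Phi_{fi\ell},
\end{equation}
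with the sign $(-1)^{\deg T_i(\deg T_j+\deg T_k)}$.
\end{thm}

\begin{proof}
The form
$$
W(a,b,c,d)=\sum_\beta q^\beta\int_{M_4(\beta)}\st^*[\pt]\;\exp(\kappa)\;
\nu_1^*a\;\nu_2^*b\;\nu_3^*c\;\nu_4^*d
$$
is supersymmetric, because permuting the marks preserves $\st^*[\pt]$, $\kappa$
and the virtual class. By Lemma~\ref{kappa}(iii),
$\rho^*\exp(\kappa)=\exp(\kappa')\,\nu^*\!\exp(2\y)\,\exp(\kappa'')$. Hence
(V3) gives
$$
W(a,b,c,d)=\sum_{e,f}\brac{a,b,\exp(2\y)\,T_e}\;g^{ef}\,\brac{T_f,c,d}.
$$
By Proposition~\ref{expo}, the first bracket equals
$\gamma(a*b,\exp(2\y)T_e)=\int_X(a*b)\,T_e$. Since
$\sum_{e,f}(\int_Xz\,T_e)\,g^{ef}\,T_f=z$ for every $z\in H$, we obtain
$$
W(a,b,c,d)=\brac{a*b,c,d}=\gamma\big((a*b)*c,\,d\big).
$$

Now take $(a,b,c,d)=(T_i,T_j,T_k,T_\ell)$ and use
$W(a,b,c,d)=\pm W(b,c,a,d)$. Read on the middle expression, this is
(\ref{wdvv}). Read on the last one, it gives
$(a*b)*c=\pm(b*c)*a=a*(b*c)$, as $\gamma$ is non-degenerate. Associativity for
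arbitrary elements follows by trilinearity.
\end{proof}

\begin{para}{The equations in terms of $\Gamma$.}
Write $T_iT_j=\sum_mg_{ij}^mT_m$, and let a subscript $(ij)$ stand for the
derivative $\sum_mg_{ij}^m\,\partial/\partial x_m$. By definition of $\gamma$
we have $\gamma_{ije}=\sum_mg_{ij}^m\gamma_{me}$ and
$\gamma_{fk\ell}=\sum_m\gamma_{fm}g_{k\ell}^m$. Substitute
$\Phi_{ijk}=\gamma_{ijk}+\Gamma_{ijk}$ in (\ref{wdvv}). The term
$\int_X\exp(-2\y)\,T_iT_jT_kT_\ell$ cancels from the two sides, leaving
\begin{multline}\label{wdvvGamma}
\Gamma_{(ij)k\ell}+\Gamma_{ij(k\ell)}
+\sum_{e,f}\Gamma_{ije}\,\gamma^{ef}\,\Gamma_{fk\ell}\\
=\pm\Big(\Gamma_{(jk)i\ell}+\Gamma_{jk(i\ell)}
+\sum_{e,f}\Gamma_{jke}\,\gamma^{ef}\,\Gamma_{fi\ell}\Big).
\end{multline}
This is Theorem~3.2 of \cite{Kock}; associativity is his Theorem~3.6.
\end{para}

\begin{example}
Take $X=\PP^2$ and $T_i=h^i$, with $h$ the class of a line. In degree one,
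$M_0$ is the dual plane, with hyperplane class $\check h$. The universal curve
is the incidence variety, and $c_1(\omega_\pi)=\check h-2h$. With $u=x_2-y_1$
we find
$$
\kappa=x_1-2y_0+u\,\check h+y_2\,\check h^2 ,
$$
so the coefficient of $q$ in $\Gamma$ is $\exp(x_1-2y_0)(u^2/2+y_2)$.
Equation~(\ref{wdvvGamma}) for $(i,j,k,\ell)=(1,1,2,2)$ then shows that the
coefficient of $q^2$ in $\Gamma_{222}$ is
$$
\exp(2x_1-2y_0)\Big(\frac{u^2}{2}+2\,uy_1+4\,\frac{y_1^2}{2}+y_2\Big).
$$
One recognises the classical numbers $1,2,4$ of conics through $5,4,3$ points
and tangent to $0,1,2$ lines.
\end{example}

\section{The Frobenius structure}

\begin{para}{Terminology.}
Let $k$ be a supercommutative $\Q$-algebra. As in \cite{Kock}, 4.5, a
\emph{formal Frobenius manifold} over $k$ consists of a free $k$-module of
finite rank, an even supersymmetric non-degenerate pairing on it, and an even
formal function on the module satisfying the WDVV equations for that pairing.

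Take $k=\Lambda[[y_0,\ldots,y_r]]$. The pairing $\gamma$ does not involve the
$x$-variables, so it is defined over $k$, and $\Phi$ is an even element of
$k[[x_0,\ldots,x_r]]$. Since degree zero has been included all along,
equation~(\ref{wdvv}) is already the remaining result of \cite{Kock}, his
Theorem~4.6:
\end{para}

\begin{thm}
The triple $(k\otimes H^*(X,\Q),\gamma,\Phi)$ is a formal Frobenius manifold
over $k$, whose multiplication is the tangency quantum product. \hfill$\Box$
\end{thm}

The class $1\in H$ is a unit for this multiplication. Indeed $\pi_*1=0$, so
$\kappa$ is unchanged when a multiple of $1$ is added to $\x$, and by
Proposition~\ref{expo} the same is true of $\Gamma$.

\begin{thebibliography}{99}

\bibitem{AG}
{\sc V.~Alexeev and G.~M.~Guy}.
{\em Moduli of weighted stable maps and their gravitational descendants}.
J.~Inst. Math. Jussieu {\bf 7} (2008), 425--456. (math/0607683).

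\bibitem{AC}
{\sc E.~Arbarello and M.~Cornalba}.
{\em Combinatorial and algebro-geometric cohomology classes on the moduli
spaces of curves}.
J.~Algebraic Geom. {\bf 5} (1996), 705--749.

\bibitem{Behrend}
{\sc K.~Behrend}.
{\em Gromov-Witten invariants in algebraic geometry}.
Invent. Math. {\bf 127} (1997), 601--617. (alg-geom/9601011).

\bibitem{BM}
{\sc K.~Behrend and Yu.~I.~Manin}.
{\em Stacks of stable maps and Gromov-Witten invariants}.
Duke Math.~J. {\bf 85} (1996), 1--60. (alg-geom/9506023).

\bibitem{CG}
{\sc T.~Coates and A.~Givental}.
{\em Quantum Riemann-Roch, Lefschetz and Serre}.
Ann. of Math. {\bf 165} (2007), 15--53.

\bibitem{CK}
{\sc S.~J.~Colley and G.~Kennedy}.
{\em Tangential quantum cohomology of arbitrary order}.
(math/0611902).

\bibitem{Deligne}
{\sc P.~Deligne}.
{\em La formule de dualit\'e globale}.
Expos\'e XVIII of SGA~4, Lecture Notes in Math. {\bf 305}, Springer, 1973.

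\bibitem{DH}
{\sc S.~Diaz and J.~Harris}.
{\em Geometry of the Severi variety}.
Trans. Amer. Math. Soc. {\bf 309} (1988), 1--34.

\bibitem{DI}
{\sc P.~Di~Francesco and C.~Itzykson}.
{\em Quantum intersection rings}.
In {\em The moduli space of curves}, Progr. Math. {\bf 129}, 81--148.
Birkh\"auser, 1995.

\bibitem{EK}
{\sc L.~Ernstr\"om and G.~Kennedy}.
{\em Contact cohomology of the projective plane}.
Amer. J.~Math. {\bf 121} (1999), 73--96. (alg-geom/9703013).

\bibitem{GKP}
{\sc T.~Graber, J.~Kock, and R.~Pandharipande}.
{\em Descendant invariants and characteristic numbers}.
Amer. J.~Math. {\bf 124} (2002), 611--647. (math/0102017).

\bibitem{KK}
{\sc A.~Kabanov and T.~Kimura}.
{\em A change of coordinates on the large phase space of quantum cohomology}.
Comm. Math. Phys. {\bf 217} (2001), 107--126. (math/9907096, whose numbering is
used here).

\bibitem{Knudsen}
{\sc F.~F.~Knudsen}.
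{\em The projectivity of the moduli space of stable curves, II: The stacks
$M_{g,n}$}.
Math. Scand. {\bf 52} (1983), 161--199.

\bibitem{Kock}
{\sc J.~Kock}.
{\em Tangency quantum cohomology}.
Compositio Math. {\bf 140} (2004), 165--178. (math/0006148, whose numbering is
used here).

\bibitem{KM}
{\sc M.~Kontsevich and Yu.~I.~Manin}.
{\em Gromov-Witten classes, quantum cohomology, and enumerative geometry}.
Comm. Math. Phys. {\bf 164} (1994), 525--562. (hep-th/9402147).

\bibitem{Vakil}
{\sc R.~Vakil}.
{\em Enumerative geometry of plane curves of low genus}.
(math/9803007).

\end{thebibliography}

\end{document}
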